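\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CP}{\mathbf{C}\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\title{Ricci-positive metrics on connected sums of sphere bundles over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a linear sphere bundle over any closed simply connected manifold $B$ admits a core metric once the fiber has dimension at least $2\dim B-1$. All connected sums of such spaces therefore admit metrics of positive Ricci curvature. No curvature assumption is made on $B$, whereas earlier results need a core metric on $B$ itself. For bundles of sufficiently large rank over arbitrary closed manifolds, a connected sum admits a Ricci-positive metric if and only if its fundamental group is finite. The proof rests on two technical theorems. The first removes handles of index at least $3$ from a manifold with positive Bakry--\'Emery Ricci curvature and convex boundary. The second produces from such a manifold a Ricci-positive metric on the boundary of any disk bundle of rank at least $3$ over it.
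\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Main Results}

Positive scalar curvature survives surgery in codimension at least $3$, by Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SchY}. As a result it can be found on manifolds of very general topology. The surgery theorems for positive Ricci curvature \cite{SY,Wraith,Rei1} require a surgery sphere that is small compared with its tubular neighborhood, and the known examples are correspondingly special. It is not even known whether the connected sum of two closed simply connected Ricci-positive manifolds admits a Ricci-positive metric.

The main approach to this question comes from Perelman's metrics on $\#_l\CP^2$ \cite{Per}, and was developed by Burdick \cite{Bur1}. Call a boundary \emph{convex} if its second fundamental form with respect to the outward normal is positive definite. A closed manifold $M^n$ \emph{admits a core metric} if the complement of an open disk carries a Ricci-positive metric whose boundary is convex and is the unit round sphere in the parametrization given by the disk. Connected sums of such manifolds admit Ricci-positive metrics.

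Burdick found core metrics on the simply connected compact rank one symmetric spaces \cite{Bur1}. He then showed that they lift from the base to the total space of a linear sphere bundle with fiber of dimension at least $3$ \cite[Theorem B]{Bur2}. Reiser extended this to fibers of dimension $2$, to projective bundles, and to more general fiber bundles \cite{Rei1,Rei2}. In all of these lifting theorems the base must already admit a core metric. Our main result removes every curvature hypothesis on the base when the fiber is large enough.

\begin{mainthm}\label{main}
Let $N\ge4$. For $1\le i\le l$, let $X_i^N$ be the total space of an iterated linear sphere bundle, with fibers of dimension at least $2$, over a closed simply connected manifold $B_i$ of dimension at least $2$. Suppose that for each $i$ one of the following holds:
\begin{enumerate}
\item\label{old} $B_i$ admits a core metric;
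\item\label{new} $B_i$ is arbitrary, and the first fiber has dimension at least $2\dim B_i-1$.
\end{enumerate}
Then each $X_i$ admits a core metric, and
\[(S^N/G)\,\#\,X_1\,\#\cdots\#\,X_l\]
admits a Ricci-positive metric for every cyclic group $G$ acting freely and isometrically on $S^N$.
\end{mainthm}

Case (\ref{old}) is the result of Burdick and Reiser. In case (\ref{new}) the base need not admit positive scalar curvature, and to our knowledge even the existence of a Ricci-positive metric on a single summand is new. Products $B\times S^k$ with $k$ large were previously treated for particular bases, through weighted Ricci curvature. These include simply connected spin $5$-manifolds, by Reiser--Tripaldi \cite{RT}, and homotopy spheres, by Li \cite{Li}.

Both cases are instances of one lifting theorem. For a vector bundle $V$ over a compact manifold $U$, write $D(V)$ for the disk bundle with its corner rounded. Its boundary
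\[\partial D(V)=S(V)\cup D(V|_{\partial U})\]
is a closed manifold, equal to the sphere bundle $S(V)$ when $U$ is closed.

\begin{mainthm}\label{lift}
Let $A^n$ be a closed connected manifold, and let $U^n\subseteq A$ be a compact submanifold from which $A$ is obtained by attaching handles of index at least $3$. Let $V\to U$ be any vector bundle of rank at least $3$.
\begin{enumerate}
\item If $A$ admits a Ricci-positive metric, then so does $\partial D(V)$.
\item If $A$ admits a core metric, then so does $\partial D(V)$.
\end{enumerate}
\end{mainthm}

For $U=A$ these are the theorems of Nash \cite{Nash} and of Burdick and Reiser. The new feature is that $U$ can have complicated topology even when $A$ is a sphere. We obtain Theorem \ref{main} by taking for $U$ a tubular neighborhood of the base in $S^{2\dim B}$. Handles of index $2$ cannot be allowed: for $U=S^1\times D^{n-1}\subset S^n$, the fundamental group of $\partial D(V)$ is infinite.

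We do not claim that the bound in Theorem \ref{main} is optimal. One would like it to hold for every simply connected base and all fibers of dimension at least $2$. We have neither proved nor disproved this, and the general question about connected sums also remains open.

\subsection{Applications}

In large rank the question about connected sums has a complete answer, for bases with any fundamental group.

\begin{maincor}\label{stable}
Let $B_0,\dots,B_l$ be closed connected manifolds. There is an $N_0$ such that the following holds for all $N\ge N_0$ and all linear sphere bundles $E_i^N\to B_i$. The manifold $E_0\#\cdots\#E_l$ admits a Ricci-positive metric if and only if its fundamental group is finite. It admits a core metric if and only if it is simply connected.

In particular, a closed connected manifold $B$ has finite fundamental group if and only if $B\times S^k$ admits a Ricci-positive metric for all large $k$.
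\end{maincor}

In general $N_0$ cannot depend on the dimensions of the $B_i$ alone. Indeed, the fundamental group of a closed Ricci-positive $N$-manifold has a generating set whose size is bounded in terms of $N$ \cite{KW}.

It follows that Myers' theorem gives the only restriction on the low-dimensional homotopy type of Ricci-positive manifolds.

\begin{corollary}\label{retract}
Let $K$ be a finite connected simplicial complex with finite fundamental group, and let $j\ge2$. Then $K$ is a retract of a closed Ricci-positive manifold $M$, with $K\hookrightarrow M$ being $j$-connected.
\end{corollary}

We also obtain a Ricci-positive version of the fact that the boundary of a handlebody with handles of low index has positive scalar curvature.

\begin{corollary}\label{thick}
Let $W^{N+1}$ be a compact simply connected manifold built from handles of index at most $d$, where $d\ge3$ and $N\ge3d$. Then $\partial W$ admits a core metric.
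\end{corollary}

When the base embeds in low codimension, Theorem \ref{lift} gives fibers of small dimension.

\begin{corollary}\label{hyper}
The following manifolds admit core metrics.
\begin{enumerate}
\item $S(\nu\oplus V)$, where $\nu$ is the normal bundle of a smooth complex hypersurface $B\subset\CP^r$ of any degree, $r\ge3$, and $V\to B$ has rank at least $3$.
\item $B\times S^k$, where $k\ge3$ and $B\subset S^{b+1}$ is a closed simply connected hypersurface with $b\ge5$.
\end{enumerate}
\end{corollary}

For example, the K3 surface and all smooth complex hypersurfaces of general type of complex dimension at least $2$ carry linear $S^4$-bundles that admit core metrics.

\section{Outline}

\subsection{The Work of Perelman, Burdick, and Reiser}

We use three results on core metrics. The first explains their role.

\begin{theorem}[{\cite{Per}, \cite[Theorem B and Corollary 4.5]{Bur1}}]\label{sum}
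If $M_1^N,\dots,M_l^N$ admit core metrics, $N\ge4$, and $G$ is a cyclic group acting freely and isometrically on $S^N$, then $(S^N/G)\#M_1\#\cdots\#M_l$ admits a Ricci-positive metric.
\end{theorem}

The second shows that the boundary only needs to be round up to Ricci-positive isotopy.

\begin{theorem}[{\cite[Theorem C]{Bur2}}]\label{bend}
Let $M$ be a compact Ricci-positive manifold with convex boundary. Suppose the induced metric on $\partial M$ is joined to a metric $g_1$ by a path of Ricci-positive metrics. Then $M$ has a Ricci-positive metric with convex boundary that induces $g_1$.
\end{theorem}

The third is part (2) of Theorem \ref{lift} in the case $U=A$, which we do not reprove.

\begin{theorem}[{\cite[Theorem B]{Rei2}}]\label{reiser}
A linear sphere bundle with fiber of dimension at least $2$ over a closed manifold with a core metric admits a core metric.
\end{theorem}

\subsection{Weighted Manifolds with Convex Boundary}

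For a metric $g$, a function $f$ and a number $q>0$, the Bakry--\'Emery Ricci tensor is
\[\Ric_q(g,f)=\Ric_g+\Hess f-\tfrac1q\,df\otimes df .\]
It increases with $q$. It does not change when $g$ is scaled or a constant is added to $f$. The weighted mean curvature of a boundary with outward normal $\mathbf n$ is $\tr\II-\mathbf n(f)$. Perelman's gluing theorem extends to this setting.

\begin{theorem}[{\cite[Theorem A]{RT}}]\label{glue}
Suppose two weighted manifolds with $\Ric_q>0$ are identified along compact boundary components by an isometry that preserves the weights. Assume that the sum of the second fundamental forms and the sum of the weighted mean curvatures are nonnegative. Then the union has a smooth weighted metric with $\Ric_q>0$, which agrees with the given ones outside an arbitrarily small neighborhood of the gluing site.
\end{theorem}

We work with the following class. It is essential that nothing is required of the weighted mean curvature.

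\begin{definition}
A pair $(g,f)$ on a compact manifold $U$ is \textbf{$q$-admissible} if $\Ric_q(g,f)>0$ and $\partial U$ is convex or empty.
\end{definition}

Our first technical theorem says that this class is closed under removing handles. Recall that a submanifold $Y\subset U$ is \emph{neat} if $\partial Y=Y\cap\partial U$ and $Y$ is transverse to $\partial U$.

\begin{mainthm}\label{remove}
Let $q>0$, and let $(g,f)$ be $q$-admissible on $U^n$, $n\ge3$. The following manifolds also carry $q$-admissible pairs:
\begin{enumerate}
\item the complement of an open tubular neighborhood of a neat disk $Y\subset U$ of codimension at least $3$, with its corner rounded;
\item the connected sum $U\#A$ at an interior point $Y$, where $A^n$ admits a core metric.
\end{enumerate}
The new pair can be chosen to agree with $(g,f)$ outside any given neighborhood of $Y$.
\end{mainthm}

Part (2) is, for closed $U$, a case of \cite[Theorem B]{RT}. We include it because we need the local statement. The idea that a weight behaving like a small power of the radius lets one shrink a cone angle is due to Hupp--Naber--Wang \cite{HNW}, who used it at points. We use it along a submanifold. To gain curvature in the directions tangent to $Y$, we add a conformal factor that blows up along $Y$, as Schoen--Yau \cite{SchY} did for scalar curvature. No assumption is made on the geometry of $Y$ and no restriction is placed on $q$. This allows the construction to be repeated indefinitely.

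The second technical theorem replaces the weight by a small sphere. Let $U_0\subset S^n$ be a closed ball of radius $\pi/4$ in the unit sphere. Let $Z$ be one of the closed halves into which $U_0$ is cut by a totally geodesic hypersurface through its center. We say that $(U,g,f)$ \emph{contains a round half-ball} if some neighborhood of $Z$ in $U_0$ is isometric to an open subset of $U$ on which $f=0$.

\begin{mainthm}\label{spin}
Let $k\ge2$, let $(g,f)$ be $k$-admissible on $U^n$, and let $V\to U$ have rank $k+1$. Then $\partial D(V)$ admits a Ricci-positive metric. If $n\ge3$ and $(U,g,f)$ contains a round half-ball, then $\partial D(V)$ admits a core metric.
\end{mainthm}

For closed $U$ this is the shrinking of fibers of Nash \cite{Nash} and Lott \cite{Lott}. Closing up small fibers along a boundary component is the mechanism of Sha--Yang surgery \cite{SY}. Granting Theorems \ref{remove} and \ref{spin}, we can prove the lifting theorem.

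\begin{proof}[Proof of Theorem \ref{lift}]
The cocore of a handle of index $c$ is a neat disk of codimension $c$. Deleting a tubular neighborhood of it undoes the attachment, up to diffeomorphism. For (1), start with a Ricci-positive metric on $A$ and $f=0$. Remove the handles one at a time, in reverse order, using Theorem \ref{remove}. This gives a $2$-admissible pair on $U$. It is $k$-admissible for every $k\ge2$, so Theorem \ref{spin} applies.

For (2) we may assume $U\ne A$, by Theorem \ref{reiser}. Then $n\ge3$, and since $A$ is closed the last handle has index $n$. Removing that handle leaves $A\setminus\inte D^n\cong U_0\#A$. Apply Theorem \ref{remove}(2) to $U_0$, with $f=0$, at a point outside $Z$. We obtain a $2$-admissible pair on $A\setminus\inte D^n$ that contains a round half-ball.

Now remove the remaining handles. At each step, $Z$ can be shrunk by an ambient isotopy into a small neighborhood of a boundary point not on the cocore. So we may first isotope the cocore off $Z$, and then apply Theorem \ref{remove} without changing anything near $Z$. The resulting pair on $U$ contains a round half-ball, and Theorem \ref{spin} gives the core metric.
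\end{proof}

\subsection{Topological Decompositions}

To check the hypothesis on handles we use a theorem of Wall \cite[Theorem 3]{Wall1}. It states that if $C^n$ is compact and connected, $n\ge6$, and $(C,\partial C)$ is $2$-connected, then $C$ is obtained from a collar of $\partial C$ by attaching handles of index at least $3$.

\begin{lemma}\label{handles}
Let $A^n$ be closed and connected, $n\ge6$, and let $U^n\subset A$ be compact and connected with nonempty connected boundary. Suppose that $\pi_1(\partial U)\to\pi_1(U)\to\pi_1(A)$ are isomorphisms and that $\pi_2(A)=0$. Then $A$ is obtained from $U$ by attaching handles of index at least $3$.
\end{lemma}

\begin{proof}
The pair $(A,U)$ is $2$-connected. The manifold $C=A\setminus\inte U$ is connected, and $\pi_1(C)\to\pi_1(A)$ is an isomorphism by van Kampen's theorem. Passing to universal covers, excision gives $H_i(\widetilde C,\partial\widetilde C)=H_i(\widetilde A,\widetilde U)=0$ for $i\le2$. By the Hurewicz theorem $(C,\partial C)$ is $2$-connected, and Wall's theorem applies.
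\end{proof}

We also need a standard splitting. Let $\nu$ and $V$ be vector bundles of ranks $m$ and $R$ over a closed manifold $B^b$, with $R-m\ge b$. The Stiefel manifold of $m$-frames in $\R^R$ is $(R-m-1)$-connected, so $\nu$ embeds in $V$ and $V\cong\nu\oplus V'$. If $V'$ is pulled back to $U=D(\nu)$, its disk bundle is $D(V)$. Hence
\begin{equation}\label{split}
S(V)\cong\partial D(V'\to U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{sum} and \ref{reiser}, it suffices to find a core metric on $S(V)$ when $B^b$ is closed and simply connected and $V$ has rank at least $2b$. If $b=2$, then $B=S^2$ and Theorem \ref{reiser} applies. If $b\ge3$, embed $B$ in $S^{2b}$ by Whitney's theorem, with tubular neighborhood $U=D(\nu)$. Both $U$ and $\partial U$ are connected and simply connected, so Lemma \ref{handles} applies. We have $V\cong\nu\oplus V'$, where $V'$ has rank at least $b\ge3$. The claim follows from (\ref{split}) and Theorem \ref{lift}.
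\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $b=\max\dim B_i$. For large $N$, the fundamental group of the connected sum is the free product of the groups $\pi_1(B_i)$. The first condition is necessary by Myers' theorem. So is the second, because $M\#M$ is Ricci-positive whenever $M$ admits a core metric.

Conversely, suppose the free product is finite. After renumbering, $\Gamma=\pi_1(B_0)$ is finite and the other $B_i$ are simply connected. Choose a closed Ricci-positive manifold $A^n$ with $n\ge2b+6$, $\pi_1(A)=\Gamma$, and $\pi_j(A)=0$ for $2\le j\le b+2$. If $\Gamma$ is trivial, take a sphere. Otherwise embed $\Gamma$ in $\mathrm U(r)$, and divide the Stiefel manifold of unitary $r$-frames in $\mathbf C^m$, with $m$ large, by the free action of $\Gamma$. This Stiefel manifold is $2(m-r)$-connected, and its normal homogeneous metric is Ricci-positive \cite{Nash} and $\mathrm U(r)$-invariant.

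By obstruction theory, some map $B_0\to A$ induces an isomorphism on $\pi_1$. By general position we may assume that it is an embedding, and that the other $B_i$ are embedded disjointly from it and from each other. Join the tubular neighborhoods $D(\nu_i)$ by $l$ thin tubes to form their boundary connected sum $U\subset A$. It satisfies the hypotheses of Lemma \ref{handles}.

Let $N\ge n+b+2$ and $E_i=S(V_i)$. Then $V_i\cong\nu_i\oplus V_i'$, and every $V_i'$ has the same rank $N+1-n\ge b+3$. These bundles extend over the tubes to a bundle $V'\to U$, and $D(V')$ is a boundary connected sum of the $D(V_i)$. The identification across each tube can be chosen with either orientation. So any prescribed connected sum of the $E_i$ arises as $\partial D(V')$, and Theorem \ref{lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{retract}]
Let $B$ be the double of a regular neighborhood of $K$ in $\R^m$. Then $B$ retracts onto $K$, and the inclusion is $j$-connected when $m$ is large. Take $M=B\times S^k$ with $k$ large, and apply Corollary \ref{stable}.
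\end{proof}

\begin{proof}[Proof of Corollary \ref{thick}]
The manifold $W$ is a thickening of a simply connected finite simplicial complex $K$ of dimension at most $d$. Let $U$ be a regular neighborhood of $K$ in $S^{2d+1}$. Lemma \ref{handles} applies to it. Since $N-2d\ge d$, the stable class of $TW$ is represented by a bundle $V\to U$ of rank $N-2d\ge3$. Thickenings of $K$ of dimension greater than $2d$ are determined by their stable tangent bundles \cite[Proposition 5.1]{Wall2}. Thus $W\cong D(V)$, and Theorem \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Let $U$ be a tubular neighborhood of $B$. In (1), the complement of $B$ is a smooth affine variety of complex dimension $r$. By the Morse-theoretic proof of the Lefschetz theorem \cite[\S7]{Mil}, $\CP^r$ is obtained from $U$ by attaching handles of index at least $r\ge3$. It admits a core metric by \cite{Bur1}.

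In (2), the two components $C_1,C_2$ of $S^{b+1}\setminus\inte U$ are simply connected by van Kampen's theorem. Moreover $H_i(C_1,\partial C_1)\oplus H_i(C_2,\partial C_2)=H_i(S^{b+1},U)=0$ for $i\le2$. So Wall's theorem applies to each of them. In both cases we conclude by Theorem \ref{lift} and (\ref{split}), using the trivial bundle of rank $k$ in (2).
\end{proof}

\subsection{Organization of Paper}

It remains to prove the two technical theorems. Section \ref{body} proves Theorem \ref{spin}. Theorem \ref{remove} is independent of that section and is left to two appendices. Appendix \ref{model} constructs a rotationally symmetric model, and Appendix \ref{surgery} inserts it along $Y$.

\section{The Metric on the Boundary of the Disk Bundle}\label{body}

Fix $k$, $(U,g,f)$ and $V$ as in Theorem \ref{spin}. With $\phi=e^{-f/k}$, the condition $\Ric_k(g,f)>0$ reads $\Ric_g-k\Hess\phi/\phi>0$. We will realize $\partial D(V)$ as a thin hypersurface in the total space of $V$.

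\subsection{The Hypersurface}

The first step is to make $\phi$ vanish at the boundary.

\begin{definition}
A \textbf{profile} is a smooth function $w\ge0$ on $U$, vanishing exactly on $\partial U$, such that
\begin{enumerate}
\item $dw\ne0$ and $\Hess w<0$ at all points of $\partial U$;
\item $\sigma=\sqrt w$ satisfies $\Ric_g-k\Hess\sigma/\sigma>0$ on the interior of $U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{profile}
A profile exists.
\end{lemma}

\begin{proof}
If $\partial U$ is empty, take $w=\phi^2$. Otherwise let $d$ be the distance to $\partial U$, and put $\rho=1-e^{-d}$. Then $\Hess\rho=e^{-d}(\Hess d-\nabla d\otimes\nabla d)$. By convexity, $\Hess\rho\le-c_0g$ on a collar $\{d\le d_0\}$ for some $c_0>0$. For $K>0$, the function $\ell=K\sqrt\rho$ satisfies
\[\frac{\Hess\ell}{\ell}\le\frac{\Hess\rho}{2\rho}\le-\frac{c_0}{2\rho}\,g .\]
After decreasing $d_0$ we have $\Ric_g-k\Hess\ell/\ell>0$ for $0<d\le d_0$. Choose $K$ so that $\ell>2\phi$ on $\{d=d_0\}$.

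Let $\mu$ be a smooth concave function with $\mu(s)=s$ for $s\le1/2$ and $\mu(s)=1$ for $s\ge2$. The function $m(a,b)=a\,\mu(b/a)$ on $(0,\infty)^2$ is concave and homogeneous of degree one. Its partial derivatives $m_1,m_2$ are nonnegative and do not both vanish. Put $\sigma=m(\phi,\ell)$ on the collar and $\sigma=\phi$ elsewhere. Then $\sigma$ is smooth in the interior, and on the collar
\[k\Hess\sigma\le k\,(m_1\Hess\phi+m_2\Hess\ell)<(m_1\phi+m_2\ell)\Ric_g=\sigma\Ric_g .\]
Near $\partial U$ we have $\sigma^2=K^2\rho$. So $w=\sigma^2$ is a profile.
\end{proof}

Give $\pi:V\to U$ a fiber metric and a compatible connection. Let $\hat g$ be the connection metric on the total space, for which $\pi$ is a Riemannian submersion with Euclidean, totally geodesic fibers. For a profile $w$ and $\eps>0$, set
\[E_\eps=\{v\in V:\ |v|^2=\eps^2w(\pi(v))\}.\]
Since $w$ is a collar coordinate near $\partial U$, this is a smooth closed hypersurface bounding a copy of $D(V)$. The next lemma therefore proves the first claim of Theorem \ref{spin}.

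\begin{lemma}\label{gauss}
For all sufficiently small $\eps$, the metric induced on $E_\eps$ is Ricci-positive.
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the outward unit normal, $S$ the shape operator and $H=\tr S$. The Gauss equation gives
\begin{equation}\label{gausseq}
\Ric_{E_\eps}=Q+\langle S(H-S)\,\cdot\,,\cdot\,\rangle,\qquad Q(\xi,\xi)=\Ric_{\hat g}(\xi,\xi)-\hat R(\xi,\mathbf n,\mathbf n,\xi).
\end{equation}
The norm of $Q$ is bounded by a constant $C_Q$ independent of $\eps\le1$.

A geodesic $(x(t),v(t))$ of $\hat g$ satisfies $\nabla_t\nabla_tv=0$ and $|\nabla_tx'|\le C|v|\,|\nabla_tv|\,|x'|$, where $C$ bounds the curvature of the connection. Differentiate $\Phi=\frac12(|v|^2-\eps^2w\circ\pi)$ twice along geodesics. On $E_\eps$, where $|v|=O(\eps)$, we obtain
\begin{equation}\label{hessphi}
\Hess\Phi(\xi,\xi)=|\xi^{\rm v}|^2-\tfrac12\eps^2\Hess w(\xi^{\rm h},\xi^{\rm h})+O(\eps^3)\,|\xi^{\rm v}|\,|\xi^{\rm h}|.
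\end{equation}
Here $\xi^{\rm v}$ and $\xi^{\rm h}$ are the vertical and horizontal parts of $\xi$. The second fundamental form is $\II=\Hess\Phi/\Lambda$, where
\[\Lambda^2=|\nabla\Phi|^2=\eps^2\left(w+\tfrac14\eps^2|\nabla w|^2\right).\]

\emph{Near the boundary.} Choose $c_0,w_0>0$ so that $\Hess w\le-4c_0g$ on $\{w\le w_0\}$ and $c_0>2w_0C_Q$. Over this set, (\ref{hessphi}) shows that all principal curvatures are at least $c_0\eps^2/\Lambda$ when $\eps$ is small. The vertical vectors orthogonal to $v$ are tangent to $E_\eps$. They form a space of dimension at least $k$, on which $\II=\hat g/\Lambda$. Hence at least $k\ge2$ principal curvatures are at least $1/\Lambda$. Every principal curvature $\kappa$ then satisfies
\[\kappa(H-\kappa)\ge\frac{c_0\eps^2}{\Lambda^2}\ge\frac{c_0}{2w_0}>C_Q\]
for small $\eps$, and (\ref{gausseq}) is positive definite.

\emph{Away from the boundary.} Over $\{w\ge w_0\}$ we have $\Lambda=\eps\sigma(1+O(\eps^2))$. The tangent space is an orthogonal sum $\mathcal S\oplus\mathcal T$. Here $\mathcal S$ is the $k$-dimensional space of vertical vectors orthogonal to $v$, and $\mathcal T$ consists of the vectors $X+\eps\,d\sigma(X)\,v/|v|$ with $X$ horizontal. Since $\frac12\Hess w=\sigma\Hess\sigma+d\sigma\otimes d\sigma$, equation (\ref{hessphi}) gives
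\[S=\begin{pmatrix}\Lambda^{-1}&O(\eps^2)\\O(\eps^2)&-\eps\Hess\sigma+O(\eps^3)\end{pmatrix},\qquad H=\frac k\Lambda+O(\eps).\]
Therefore
\[S(H-S)=\begin{pmatrix}(k-1)\Lambda^{-2}+O(1)&O(\eps)\\O(\eps)&-k\Hess\sigma/\sigma+O(\eps^2)\end{pmatrix}.\]
O'Neill's tensor vanishes along the zero section. So at the zero section, a plane spanned by a horizontal and a vertical vector has zero curvature, and $\Ric_{\hat g}=\Ric_g$ on horizontal vectors. As $\eps\to0$, the hypersurface approaches the zero section, $\mathcal T$ becomes horizontal and $\mathbf n$ becomes vertical. Thus $Q|_{\mathcal T}\to\Ric_g$ uniformly.

It follows that the $\mathcal T$-block of (\ref{gausseq}) converges to $\Ric_g-k\Hess\sigma/\sigma>0$. The mixed block stays bounded, and the $\mathcal S$-block tends to $+\infty$. So (\ref{gausseq}) is positive definite for small $\eps$.
\end{proof}

\subsection{The Ricci-positive Isotopy}

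We now cut $E_\eps$ along the sphere lying over the flat face of the half-ball. The last part of the argument is the interpolation of concave warping functions that is also used in \cite{Bur2,Rei2}.

\begin{proof}[Proof of Theorem \ref{spin}, second claim]
Trivialize $V$ near $Z$, and choose the connection to be trivial there. Let $s$ be the distance from the center of $U_0$. Take $d_0$ small in the proof of Lemma \ref{profile}. Then near $Z$ the function $\sigma$ depends only on $s$, and equals $\mu\big(K\sqrt{1-e^{s-\pi/4}}\big)$ on the collar and $1$ elsewhere. It is a concave nonincreasing function of $s$.

Over a neighborhood of $Z$, the manifold $E_\eps$ thus agrees with the $\mathrm O(n)\times\mathrm O(k+1)$-invariant hypersurface $\{|v|=\eps\sigma(s)\}$ of $U_0\times\R^{k+1}$. In normal coordinates this hypersurface bounds a convex body. Radial projection identifies the part $E^-$ lying over $Z$ with a hemisphere of $S^{n+k}$. Its boundary $P\cong S^{n+k-1}$ is the fixed set of a reflection, and so is totally geodesic.

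The sphere $P$ is the hypersurface of Lemma \ref{gauss} for the flat face of $Z$. This face is a round ball of dimension $n-1\ge2$ on which $\Hess\sigma\le0$, so $w$ restricts to a profile on it. Hence both $E_\eps$ and $P$ are Ricci-positive for small $\eps$.

Parametrize the graph of $\eps\sigma$ by arclength as $(s(\tau),j(\tau))$, $0\le\tau\le T$. The metric on $P$ is
\[d\tau^2+h(\tau)^2ds_{n-2}^2+j(\tau)^2ds_k^2,\qquad h=\sin s .\]
The graph is concave and nonincreasing, so $s$ and $j$ are concave functions of $\tau$. As $0\le s\le\pi/4$, the function $h$ is concave as well. For $0\le\lambda\le1$, put
\[h_\lambda=(1-\lambda)h+\lambda\frac{2T}\pi\sin\frac{\pi\tau}{2T},\qquad j_\lambda=(1-\lambda)j+\lambda\frac{2T}\pi\cos\frac{\pi\tau}{2T}.\]
The conditions for smoothness at $\tau=0,T$ are preserved under convex combinations, so these functions define metrics on $P$. By concavity, $0\le h_\lambda'\le1$ and $-1\le j_\lambda'\le0$. The sectional curvatures of the coordinate planes,
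\[-\frac{h_\lambda''}{h_\lambda},\qquad-\frac{j_\lambda''}{j_\lambda},\qquad\frac{1-h_\lambda'^2}{h_\lambda^2},\qquad\frac{1-j_\lambda'^2}{j_\lambda^2},\qquad-\frac{h_\lambda'j_\lambda'}{h_\lambda j_\lambda},\]
are therefore nonnegative. For each $\lambda>0$ the first two are bounded below by a positive constant on $(0,T)$. Each eigenvalue of the Ricci tensor is a sum of these curvatures that includes one of the first two. So the whole path is Ricci-positive. Its endpoint is round. It differs from the unit metric of $S^{n+k-1}$ by a scaling and a reparametrization of $\tau$, and such a reparametrization is isotopic to the identity.

Finally, consider $E_\eps\setminus\inte E^-$, which is Ricci-positive with totally geodesic boundary $P$. Multiply its metric by $e^{2u}$, where $u$ is $C^2$-small, vanishes on $P$ and has positive outward normal derivative. The metric remains Ricci-positive, the induced metric on $P$ is unchanged, and $P$ becomes convex. Theorem \ref{bend} now gives a core metric.
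\end{proof}

\appendix

\section{The Model Metrics}\label{model}

Fix $q>0$ and integers $c\ge3$ and $p\ge0$, and let $n=p+c$. Use coordinates $(y,x)$ on $\R^p\times\R^c$, and put $r=|x|$. For $0<\eps<1$ and functions $\lambda(r)>0$ and $\Theta(r)$, consider
\begin{equation}\label{modeleq}
G=r^{-2\eps}\left(dy^2+dr^2+\lambda^2r^2ds_{c-1}^2\right),\qquad F=-(n-2)\eps\log r+\Theta .
\end{equation}

\begin{lemma}\label{modellemma}
For every sufficiently small $\eps>0$ there are $0<r_0<R$ and smooth functions $\lambda,\Theta$ on $[r_0,\infty)$, with $\lambda=1$ and $\Theta=0$ on $[R,\infty)$, such that $\Ric_q(G,F)>0$ on $\{r\ge r_0\}$ and
\begin{enumerate}
\item\label{mconvex} the boundary $\{r=r_0\}$ is convex.
\end{enumerate}
If $p=0$ and $\kappa>0$ is given, we may arrange instead that
\begin{enumerate}
\setcounter{enumi}{1}
\item\label{mcone} the boundary is round of some radius $a$, and its principal curvatures and weighted mean curvature all exceed $-\kappa/a$.
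\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=r^{1-\eps}/(1-\eps)$, $\alpha=\eps/(1-\eps)$ and $\gamma=(n-2)\alpha$. After scaling $y$ and adding a constant to $F$, we have
\[G=dt^2+t^{-2\alpha}dy^2+h(t)^2ds_{c-1}^2,\qquad h=(1-\eps)\lambda t,\qquad F=-\gamma\log t+\Theta .\]
Primes now denote derivatives in $t$. Write $z=h'/h$ and $H=-p\alpha/t+(c-1)z-F'$. The tensor $\Ric_q$ is diagonal. Its eigenvalues in the directions of $\partial_t$, $\R^p$ and $S^{c-1}$ are
\begin{align*}
R_t&=-H'-\frac{p\alpha^2}{t^2}-(c-1)z^2-\frac{F'^2}q,\\
R_y&=\frac\alpha t\left(H-\frac1t\right),\\
R_s&=\frac{c-2}{h^2}-z'-zH .
\end{align*}
When $\lambda=1$ and $\Theta=0$, we have $H=H_0:=(c-1+(c-2)\alpha)/t$, and
\[t^2R_t=(c-2)\alpha-\left(p+\frac{(n-2)^2}q\right)\alpha^2,\qquad t^2R_y=t^2R_s=(c-2)\alpha(1+\alpha).\]
Since $c\ge3$, these constants are positive for small $\eps$. Fix such an $\eps$.

\emph{Shrinking the spheres.} Keep $\Theta=0$, and take $\lambda=e^{-\beta(\log t)}$ with $\beta\ge0$ and $|\dot\beta|+|\ddot\beta|\le\eta$. Then $tz$, $t^2z'$, $tH$ and $t^2H'$ change by $O(\eta)$, while $t^2/h^2$ can only increase. So the three eigenvalues stay positive when $\eta$ is small. Given any $a\in(0,1-\eps)$, we can choose such a $\beta$ with $h=at$ for $t\le2$ and $\beta=0$ for large $t$.

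If $p=0$, restrict to $t\ge1$. The boundary has radius $a$, principal curvatures $-1$ and weighted mean curvature $-H_0(1)$. Taking $a$ small proves (\ref{mcone}).

\emph{Turning the boundary.} To prove (\ref{mconvex}), replace $h$ and $F$ for $t\le2$ by
\[h=at\,e^\theta,\qquad F=-\gamma\log t+c\,\theta .\]
Here $\theta=0$ for $t\ge1$, and $\theta'=-Le^{-1/(1-t)}$ for $t<1$. For large $L$ there is a unique $t_0\in(1/2,1)$ with $\theta'(t_0)=-3$, and $t_0\to1$ as $L\to\infty$. On $[t_0,1)$ we have $-3\le\theta'<0$ and $\theta''=|\theta'|/(1-t)^2$.

Now $z=1/t+\theta'$ and $H=H_0-\theta'\ge H_0$. Thus $R_y$ remains positive. The change in $R_t$ is
\[\theta''-(c-1)\left(\frac{2\theta'}t+\theta'^2\right)-\frac1q\left(c^2\theta'^2-\frac{2c\gamma\theta'}t\right)\ge\theta''-C|\theta'|,\]
where $C$ is independent of $L$ and $a$. Fix $L$ so large that $(1-t_0)^{-2}\ge C$. Then $R_t$ remains positive. The quantities $z$, $z'$ and $H$ on $[t_0,1]$ do not depend on $a$, so $R_s>0$ there once $a$ is small. The outward normal at $t=t_0$ is $-\partial_t$, and the principal curvatures are $\alpha/t_0>0$ and $3-1/t_0>0$.
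\end{proof}

\section{Surgery on Weighted Manifolds with Convex Boundary}\label{surgery}

Let $(U,g,f)$ and $Y$ be as in Theorem \ref{remove}. Let $Y$ have dimension $p$ and codimension $c\ge3$. After an isotopy supported in the given neighborhood, $Y$ meets $\partial U$ orthogonally. The normal bundle of $Y$ is trivial. So we can choose a tubular neighborhood $Y\times D^c$, meeting $\partial U$ in $\partial Y\times D^c$, such that $g$ agrees along $Y$ with
\[g_0=g|_Y+dx^2 .\]
Here $D^c$ is a small Euclidean disk. With $r=|x|$ we have $g-g_0=O(r)$, and hence
\begin{equation}\label{fermi}
|\nabla r|^2=1+O(r),\qquad\Delta r=\frac{c-1}r+O(1),\qquad dr(\mathbf n)=O(r)\ \text{ on }\partial U .
\end{equation}
The last estimate holds because the normal $\mathbf n$ of $\partial U$ is tangent to $Y$ along $\partial Y$.

\subsection{A Conformal Change}

We first create the singularity that appears at the outer end of the model.

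\begin{lemma}\label{conformal}
For all sufficiently small $\eps,r_1>0$ there is a smooth function $u(r)$, equal to $0$ for $r\ge r_1$ and to $-\eps\log r+\mathrm{const}$ for small $r$, with the following property. On $U\setminus Y$, the pair
\[(g_1,f_1)=(e^{2u}g,\ f+(n-2)u)\]
has $\Ric_q>0$ and convex boundary.
\end{lemma}

\begin{proof}
The weight is chosen so that the terms in $\Hess u$ cancel, as in the usual formula for a time change (compare \cite{HS}). With $\omega_0=1+(n-2)/q$, the conformal transformation laws give
\[\Ric_q(g_1,f_1)=\Ric_q(g,f)-\big(\Delta u-\langle du,df\rangle\big)g-\omega_0\big(du\otimes df+df\otimes du+(n-2)\,du\otimes du\big).\]
Choose $m_0>0$ with $\Ric_q(g,f)\ge m_0g$. Then
\[\Ric_q(g_1,f_1)\ge\big(m_0-\Delta u-C|du|-C|du|^2\big)g .\]
Let $u'=-\omega(r)/r$, where $0\le\omega\le\eps$ and $\omega'\le0$. We have $\Delta u=u''|\nabla r|^2+u'\Delta r$. By (\ref{fermi}), for small $r$ the coefficient of $g$ above is at least
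\[m_0+\frac{(c-2-C'r-C'\eps)\,\omega-2r|\omega'|}{r^2},\]
with $C'$ independent of $\omega$ and $\eps$. If $C'(r_1+\eps)\le1/2$, it is therefore enough to have
\begin{equation}\label{omegaineq}
m_0+r^{-2}\left(\tfrac12\omega-2r|\omega'|\right)>0\qquad\text{for }0<r\le r_1 .
\end{equation}

Take $\omega(r)=\eps\,\chi_1(r/r_1)\,\beta(r/r_2)$ with $r_2<r_1/2$. Here $\chi_1$ is a nonincreasing cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The function $\beta$ is positive and nonincreasing, equals $1$ on $[0,1]$, tends to $0$ at infinity, and satisfies $s|\beta'(s)|\le\beta(s)/4$. Then
\[\tfrac12\omega-2r|\omega'|\ge-2\eps\,|\chi_1'(r/r_1)|\,\beta(r/r_2).\]
The right side is supported in $[r_1/2,r_1]$ and tends to $0$ uniformly as $r_2\to0$. So (\ref{omegaineq}) holds for small $r_2$.

The new second fundamental form of $\partial U$ is $e^u(\II+\mathbf n(u)g)$. By (\ref{fermi}) we have $|\mathbf n(u)|\le C\eps$, so it is positive definite for small $\eps$.
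\end{proof}

\subsection{Proof of Theorem \ref{remove}}

Fix $\eps$ so small that Lemmas \ref{modellemma} and \ref{conformal} both apply. Take $r_1$ so small that $\{r\le r_1\}$ lies in the given neighborhood of $Y$. For part (1) use the model of Lemma \ref{modellemma}(\ref{mconvex}).

\emph{Inserting the model.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,R]$ and to $1$ on $[2R,\infty)$. Let $f_0$ be the pullback of $f|_Y$ to $Y\times D^c$. Take $\delta$ so small that $u=-\eps\log r+\mathrm{const}$ for $r\le4R\delta$. On $U_\delta=U\setminus\{r<r_0\delta\}$ define
\begin{align*}
g_\delta&=e^{2u}\Big(g_0+\big(\lambda(r/\delta)^2-1\big)r^2ds_{c-1}^2+\chi(r/\delta)(g-g_0)\Big),\\
f_\delta&=(n-2)u+\Theta(r/\delta)+f_0+\chi(r/\delta)(f-f_0).
\end{align*}
This pair equals $(g_1,f_1)$ for $r\ge2R\delta$.

If $\partial Y$ is nonempty, $U_\delta$ has two faces: the \emph{new face} $\{r=r_0\delta\}$, and the \emph{old face} in $\partial U$. To keep the old face convex we need one more conformal factor. Let $d$ be the distance to $\partial Y$ in $Y$. Let $\zeta$ be a smooth function on $[0,\infty)$, vanishing on $[1,\infty)$, with $\zeta(0)=0$ and $\zeta'(0)=-1$. Put
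\[u_\delta=\eta\,\big(1-\chi(r/2\delta)\big)\,\zeta(d/\delta),\]
where $\eta>0$ will be chosen independently of $\delta$. If $\partial Y$ is empty, put $u_\delta=0$. We claim that for small $\delta$ the pair $(e^{2u_\delta}g_\delta,f_\delta)$ has $\Ric_q>0$ and convex faces.

\emph{Passing to the limit.} Take any sequences $\delta_i\to0$ and $y_i\in Y$. Dilate coordinates around $(y_i,0)$ by $1/\delta_i$, divide the metric by $\delta_i^2e^{2u(\delta_i)}$, and subtract a suitable constant from the weight. The terms $g-g_0$ and $f-f_0$ vanish along $Y$, so they disappear in the limit. After passing to a subsequence, the rescaled pairs converge smoothly on compact sets to one of two limits:
\begin{itemize}
\item the model $(G,F)$ on $\R^p\times\{r\ge r_0\}$, if $d(y_i)/\delta_i\to\infty$;
\item the pair $(e^{2u_\infty}G,F)$ on $\{y_p\ge0\}\times\{r\ge r_0\}$, where $u_\infty=\eta(1-\chi(r/2))\zeta(y_p)$, if $d(y_i)/\delta_i$ stays bounded.
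\end{itemize}
The model is invariant under translations in $y$, and the range $r_0\le r\le4R$ is compact. So we can fix $\eta$ so small that the second limit also has $\Ric_q>0$ and convex face $\{r=r_0\}$. The face $\{y_p=0\}$ is totally geodesic for $G$, and $u_\infty$ has positive outward normal derivative on it for $r\le2R$. That part of the face is therefore convex in the second limit.

These conditions are open and invariant under scaling, and the sequences were arbitrary. Hence for all small $\delta$ we have $\Ric_q>0$ on $\{r\le4R\delta\}$, the new face is convex, and the old face is convex for $r\le2R\delta$. For $r\ge4R\delta$ the pair is $(g_1,f_1)$. For $r\ge2R\delta$ the metric is $e^{2u_\delta}g_1$, and $u_\delta$ has nonnegative outward normal derivative on the old face, so that face is convex there as well. This proves the claim.

\emph{Rounding the corner.} Extend the metric and both faces slightly beyond the corner. Let $d_1,d_2$ be the signed distances to the faces, positive on the inside, and put $\rho_i=e^{-d_i}-1$. Near the corner, $U_\delta=\{\max(\rho_1,\rho_2)\le0\}$, both Hessians $\Hess\rho_i$ are positive definite, and $d\rho_1,d\rho_2$ are linearly independent. Let $\psi$ be a smooth convex function that equals $|s|$ outside a very small interval around $0$, and set
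\[\rho=\tfrac12\big(\rho_1+\rho_2+\psi(\rho_1-\rho_2)\big).\]
Then $d\rho$ is a convex combination of $d\rho_1$ and $d\rho_2$, so it does not vanish. Also $\Hess\rho$ is bounded below by the same combination of $\Hess\rho_1$ and $\Hess\rho_2$. Thus $\{\rho\le0\}\subset U_\delta$ has smooth convex boundary, and it is $U_\delta$ with its corner rounded. This proves part (1).

\emph{Connected sums.} For part (2), $Y$ is a point, so $p=0$ and $c=n$. Let $\kappa>0$ be a lower bound for the principal curvatures of the boundary of the core metric on $A\setminus\inte D^n$. Carry out the construction above with the model of Lemma \ref{modellemma}(\ref{mcone}) for this $\kappa$. It gives $\Ric_q>0$ on $U_\delta$ and leaves $\partial U$ untouched.

Near the new boundary sphere, $(g_\delta,f_\delta)$ is exactly the model, up to scaling the metric and adding a constant to the weight. Scale the core metric so that its boundary has the same radius $a'$ as this sphere, and give it the matching constant weight. Its principal curvatures and its weighted mean curvature are then at least $\kappa/a'$. Those of the new boundary of $U_\delta$ exceed $-\kappa/a'$. Theorem \ref{glue} now gives a $q$-admissible pair on $U\#A$. \qed

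\begin{thebibliography}{99}

\bibitem{Bur1} B. L. Burdick, \emph{Ricci-positive metrics on connected sums of projective spaces}, Differential Geom. Appl. 62 (2019), 212--233.

\bibitem{Bur2} B. L. Burdick, \emph{Metrics of positive Ricci curvature on the connected sums of products with arbitrarily many spheres}, Ann. Global Anal. Geom. 58 (2020), 433--476; arXiv:1811.11906.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{HS} B.-X. Han and K.-T. Sturm, \emph{Curvature-dimension conditions under time change}, Ann. Mat. Pura Appl. 201 (2022).

\bibitem{HNW} E. Hupp, A. Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, arXiv:2308.03909.

\bibitem{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

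\bibitem{Li} W.-Q. Li, \emph{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

\bibitem{Lott} J. Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003), 865--883.

\bibitem{Mil} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{Nash} J. C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Differential Geom. 14 (1979), 241--254.

\bibitem{Per} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30 (1997), 157--163.

\bibitem{Rei1} P. Reiser, \emph{Generalized surgery on Riemannian manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 376 (2023), 3397--3418.

\bibitem{Rei2} P. Reiser, \emph{Positive Ricci curvature on connected sums of fibre bundles}, arXiv:2406.02274.

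\bibitem{RT} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem{SchY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{SY} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem{Wall1} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

\bibitem{Wall2} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology 5 (1966), 73--94.

\bibitem{Wraith} D. J. Wraith, \emph{Surgery on Ricci positive manifolds}, J. Reine Angew. Math. 501 (1998), 99--113.

\end{thebibliography}

\end{document}
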